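\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\bbn{{\mathbb N}} \def\bbz{{\mathbb Z}}
\def\bbq{{\mathbb Q}} \def\bbc{{\mathbb C}}
\def\co{{\mathcal O}} \def\ck{{\mathcal K}} \def\cH{{\mathcal H}}
\def\bd{{\mathbf d}} \def\bB{{\mathbf B}} \def\fg{{\mathfrak g}}
\def\lz{\lambda}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{On leading coefficients of canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the analogue, for Lusztig's canonical basis, of the Kazhdan--Lusztig $\mu$-function. For every fixed simply-laced Dynkin type other than $A_1,\dots,A_5$ and $D_4$ we show that it is unbounded, and that its maximum in height at most $h$ lies between $\exp(ch/\log h)$ and $\exp(Ch)$. Consequences for extensions of simple modules over quiver Hecke algebras and for Kazhdan--Lusztig polynomials are also given.
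\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a simple Lie algebra of type $A$, $D$ or $E$, and let $\bB$ be the canonical basis of the positive part $\mathbf U^+$ of its quantized enveloping algebra. The \emph{height} of $b\in\bB$ is its total degree in the generators $E_i$. Let $(\ ,\ )$ be Lusztig's bilinear form, with $(E_i,E_i)=(1-v^{-2})^{-1}$. Then $(b,b')\in\delta_{b,b'}+v^{-1}\bbn[[v^{-1}]]$ for $b,b'\in\bB$. We write $\mu(b,b')$ for the coefficient of $v^{-1}$ in this series. It is also the coefficient of $v^{-1}$ in the corresponding entry of the transition matrix from $\bB$ to a PBW basis (see \S2), so it is the counterpart of the leading coefficient $\mu(x,w)$ of \cite{KL}. Put
$$\mu_\fg(h)=\max\{\mu(b,b')\mid b,b'\in\bB\text{ of height at most }h\}.$$
We prove the following.

\begin{thm}\label{main}
There are constants $c,C>0$, depending only on $\fg$, with the following properties.

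{\rm(1)} $\mu_\fg(h)\le\exp(Ch)$ for all $h$.

{\rm(2)} If $\fg$ is not of type $A_1,\dots,A_5$ or $D_4$, then $\mu_\fg(h)\ge\exp(ch/\log h)$ for all sufficiently large $h$.
\end{thm}

The types in (2) are exactly those whose preprojective algebra is wild (see \cite{GLS}). For each of them $\log\log\mu_\fg(h)\sim\log h$, although $\bB$ has only polynomially many elements of height at most $h$. We do not know whether the factor $\log h$ can be removed, and we do not decide whether $\mu$ is bounded in the six remaining types.

Deng and Du \cite{DD} use monomial bases to construct $\bB$ with a transition matrix which is triangular for the degeneration order, in close analogy with \cite{KL}. Theorem \ref{main} concerns the size of the entries of that matrix. For symmetric groups, McLarnan and Warrington \cite{MW} found the first values $\mu(x,w)>1$. Goertzen, Lacabanne, Tubbenhauer and Vaz \cite{GLTV} recently used webs to show that $\mu$ grows at least exponentially with $N$ on $S_N$. However, the usual passage from $S_N$ to quivers \cite[\S8.1]{KS} leads to type $A_{2N-1}$, so the rank grows with the example. Here the Lie algebra is fixed, and may be as small as $\mathfrak{sl}_7$ or $\mathfrak{so}_{10}$. One consequence is that $\Ext^1$ between simple modules is unbounded for the quiver Hecke algebras of one fixed Dynkin type. For algebraic groups, by contrast, it is bounded in terms of the root system \cite{PS}.

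The proof uses resolutions of certain transversal slices to orbit closures. We first find resolutions which are small except at one point, where they are exactly semismall. After a small change of one dimension, the fibre over that point has more cohomology than the point and the intermediate strata can account for, and the excess is a leading coefficient. The slice in type $A$ extends that of Kashiwara and Saito \cite{KS} (see also \cite{W}) by one vertex. The estimates by fibre dimensions follow \cite{BM}, and the choice of dimensions is modelled on Kac's fundamental region \cite{Kac} and on Lusztig's quadratic form for tight monomials \cite{Lt}.

In \S2 we recall the geometric meaning of $\mu$ and prove the upper bound. The slices and their resolutions are introduced in \S3, and their fibre dimensions are studied in \S4. Some estimates for partitions are collected in \S5, and the lower bound is proved in \S6. The last section contains the applications.

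Throughout, varieties are complex and cohomology has rational coefficients. For an irreducible variety $Z$, the complex $\IC(Z)$ is normalized to be perverse. If $Z$ is closed in a larger variety, we extend $\IC(Z)$ by zero.

\section{Canonical bases and orbit closures}

Let $Q$ be an orientation of the Dynkin graph of $\fg$. For a dimension vector $\bd$, the group $G=GL(\bd)$ acts on the representation space $R(\bd)$ with finitely many orbits $\co_\lz$. They index a PBW basis $\{E_\lz\}$ and the canonical basis $\{b_\lz\}$ of $\mathbf U^+_\bd$. By \cite[\S\S9--10]{L90}, we have $b_\nu=\sum_\lz p_{\lz,\nu}E_\lz$, where
$$p_{\lz,\nu}=\sum_i\dim\cH^i(\IC(\overline{\co_\nu}))_x\;v^{\,i+\dim\co_\lz}\qquad(x\in\co_\lz),$$
and only degrees $i\equiv\dim\co_\nu\pmod 2$ occur.

Every PBW basis is orthogonal, with $(E_\lz,E_\lz)\in1+v^{-2}\bbz[[v^{-2}]]$ \cite[Ch.~38]{L93}. Hence $\mu(b_\lz,b_\nu)$ is the coefficient of $v^{-1}$ in $p_{\lz,\nu}+p_{\nu,\lz}$. In particular it vanishes unless the two orbits are distinct and comparable, and
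\begin{equation}\label{mu}
\mu(b_\lz,b_\nu)=\dim\cH^{-\dim\co_\lz-1}(\IC(\overline{\co_\nu}))_x\qquad\text{if }x\in\co_\lz\subset\overline{\co_\nu}.
\end{equation}

Let $p_r(j)$ be the number of $r$-tuples of partitions of total size $j$, and put
$$P_r(q)=\sum_jp_r(j)q^j=\prod_{i\ge1}(1-q^i)^{-r},\qquad \Omega_r(j)=\exp\bigl(\pi\sqrt{2rj/3}\,\bigr).$$
For $\beta>0$ we have $\log P_r(e^{-\beta})=r\sum_{k\ge1}1/\bigl(k(e^{k\beta}-1)\bigr)\le r\pi^2/6\beta$. Therefore, for $j\ge1$,
\begin{equation}\label{saddle}
p_r(j)\le q^{-j}P_r(q)\le\Omega_r(j),\qquad\text{where }q=\exp\bigl(-\pi\sqrt{r/6j}\,\bigr).
\end{equation}

\begin{prop}\label{upper}
Let $m$ be the product of the rank of $\fg$ and the number of its positive roots. Suppose that $\co_\lz$ has codimension $\ell$ in $\overline{\co_\nu}$. Then $\mu(b_\lz,b_\nu)=0$ if $\ell$ is even, and $\mu(b_\lz,b_\nu)\le p_m((\ell+1)/2)$ if $\ell$ is odd.
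\end{prop}

\begin{proof}
The first assertion follows from parity vanishing. A directed distinguished word for $\nu$ (see \cite[\S5]{DD}) is a product of at most $m$ powers of letters. By Reineke's theorem \cite{Re}, the associated variety of flags of subrepresentations is a resolution of $\overline{\co_\nu}$. It is a homogeneous vector bundle over $G/P$, where $P$ is a parabolic subgroup whose Levi factor $L$ is a product of at most $m$ general linear groups. Put $K=\IC(\overline{\co_\nu})[-\dim\co_\nu]$. By the decomposition theorem, $H^*_G(R(\bd),K)$ is a direct summand of $H^*(BL)$.

The $!$-restriction of $K$ to any orbit has constant cohomology sheaves, concentrated in even degrees. The equivariant cohomology of each orbit is even as well. Hence $H^*_G(R(\bd),K)$ has the same graded dimension as $\bigoplus_\kappa H_G^*(\co_\kappa)\otimes\cH^*(i_\kappa^!K)_{x_\kappa}$, where $i_\kappa$ is the inclusion of $\co_\kappa$ and $x_\kappa\in\co_\kappa$. By \eqref{mu} and Verdier duality, $\cH^{\ell+1}(i_\lz^!K)$ has rank $\mu(b_\lz,b_\nu)$. So $\mu(b_\lz,b_\nu)\le\dim H^{\ell+1}(BL)\le p_m((\ell+1)/2)$.
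\end{proof}

Let $x\in R(\bd)$ correspond to the representation $M$. The normal space at $x$ to the orbit of $x$ is $\Ext^1(M,M)$. We call a linear subspace $S\subset R(\bd)$ a \emph{slice} at $x$ if it maps isomorphically onto this normal space. A subset $Z\subset S$ is \emph{saturated} if, for $\alpha\in S$, the condition $\alpha\in Z$ depends only on the isoclass of $x+\alpha$.

\begin{lem}\label{slice}
Let $S$ be a slice at $x\in\co_\lz$, and let $Z\subset S$ be closed, irreducible and saturated, with $0\in Z$. Then there is an orbit $\co_\nu$ such that
$$\mu(b_\lz,b_\nu)=\dim\cH^{-1}(\IC(Z))_0.$$
\end{lem}

\begin{proof}
The map $a:G\times S\to R(\bd)$, $(g,\alpha)\mapsto g(x+\alpha)$, has surjective differential at $(1,0)$. So it is smooth on $G\times S'$ for some open neighbourhood $S'$ of $0$. Put $Z'=Z\cap S'$ and $X=a(G\times Z')$. Since $Z$ is saturated, the inverse image of $X$ in $G\times S'$ is $G\times Z'$. As smooth maps are open, $X$ is closed in the open set $a(G\times S')$. It is irreducible and $G$-stable, so it has a dense orbit $\co_\nu$. The map $G\times Z'\to X$ is smooth, and comparing codimensions gives $\dim\co_\nu-\dim\co_\lz=\dim Z$. The result follows from \eqref{mu} and smooth pull-back.
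\end{proof}

\section{Two families of cones}

We treat two cases in parallel. Let $V_u$ be a vector space of dimension $d_u$, where $0\le u\le2$ in case D and $0\le u\le4$ in case A. Let $S$ be the space of all tuples $\alpha$ of linear maps of the following shape.
\begin{align*}
\text{Case D:}\quad&E:V_0\to V_1,\quad A,B:V_1\to V_2.\\
\text{Case A:}\quad&E:V_0\to V_1,\quad A:V_1\to V_2,\quad B:V_2\to V_4,\\
&\phantom{E:V_0\to V_1,}\quad C:V_1\to V_3,\quad D:V_3\to V_4.
\end{align*}
Let $\Gamma$ be the quiver formed by the vertices $u\ge1$ and the arrows other than $E$. From now on, $u$ runs over the vertices of $\Gamma$ and $u\to w$ over its arrows. We denote the sink of $\Gamma$ by $\omega$; thus $\omega=2$ in case D and $\omega=4$ in case A.

For $\alpha\in S$, let $I_u(\alpha)$ be the sum of the images of all maps ending in $V_u$, including $E$. Let $K_u(\alpha)$ be the intersection of the kernels of all maps starting in $V_u$, so that $K_\omega(\alpha)=V_\omega$. A \emph{type} is a family $f=(\xi_u,\eta_u)_u$ of non-negative integers with $\xi_\omega=0$ and $\xi_u+\eta_u\le d_u$. Types are compared coordinatewise, and $|f|$ is the sum of the coordinates. Define
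\begin{align*}
S_f&=\{\alpha\in S\mid I_u(\alpha)\subset K_u(\alpha),\ \operatorname{codim}K_u(\alpha)=\xi_u,\ \dim I_u(\alpha)=\eta_u\ \forall u\},\\
F_f&=\{(I_u\subset K_u\subset V_u)_u\mid\operatorname{codim}K_u=\xi_u,\ \dim I_u=\eta_u\ \forall u\},\\
Y_f&=\{(\alpha,I,K)\in S\times F_f\mid I_u(\alpha)\subset I_u,\ K_u\subset K_u(\alpha)\ \forall u\}.
\end{align*}
We call $f$ \emph{admissible} if $S_f\neq\emptyset$. Note that $S_0=\{0\}$.

The projection $\pi_f:Y_f\to S$ is projective. The variety $Y_f$ is a vector bundle over $F_f$ with fibre $\Hom(V_0,I_1)\oplus\bigoplus_{u\to w}\Hom(V_u/K_u,I_w)$. So it is smooth and irreducible of dimension
\begin{equation}\label{dim}
s(f)=\sum_u\bigl(d_u(\xi_u+\eta_u)-\xi_u^2-\eta_u^2-\xi_u\eta_u\bigr)+\sum_{u\to w}\xi_u\eta_w+d_0\eta_1.
\end{equation}
The map $\alpha\mapsto(\alpha,I(\alpha),K(\alpha))$ identifies $S_f$ with the open subset $\pi_f^{-1}(S_f)$ of $Y_f$. Hence, for admissible $f$, the variety $S_f$ is smooth and irreducible of dimension $s(f)$, and $\pi_f$ is a resolution of the cone $Z_f=\overline{S_f}$.

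Fix an admissible type $e=(x_u,y_u)_u$, and put $z_u=d_u-x_u-y_u$. Then $Z_e=\pi_e(Y_e)=\bigcup_{f\le e}S_f$. Over $S_f$ the map $\pi_e$ is a fibre product of bundles of partial flags, with subquotients of dimensions $y_u-\eta_u$, $z_u$, $x_u-\xi_u$ at the vertex $u$. Its fibre $F_{e,f}$ has dimension
\begin{equation}\label{fib}
\dim F_{e,f}=\sum_u\bigl((x_u-\xi_u)(y_u-\eta_u)+z_u(x_u-\xi_u+y_u-\eta_u)\bigr).
\end{equation}

\begin{prop}\label{embed}
There are elements $b,b'$ of the canonical basis, of type $D_5$ in case D and of type $A_6$ in case A, which have height at most $4(d_0+\sum_ud_u)$ and satisfy
$$\mu(b,b')=\dim\cH^{-1}(\IC(Z_e))_0.$$
\end{prop}

\begin{proof}
We attach to $\alpha\in S$ a representation $M_\alpha$ and apply Lemma \ref{slice} at $M_0$.

\emph{Case D.} Let $Q$ have arrows $p\to c$, $p'\to c$, $p''\to c$ and $o\to p''$. Place $V_1$ at each of $p,p',p''$, place $V_1\oplus V_2$ at $c$, and place $V_0$ at $o$. Let the four arrows act by
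$$a\mapsto(a,0),\qquad a\mapsto(a,Aa),\qquad a\mapsto(a,Ba),\qquad E.$$
Then $M_0=L_o^{\oplus d_0}\oplus X^{\oplus d_1}\oplus L_c^{\oplus d_2}$, where $L_o$ is simple injective, $L_c$ is simple projective, and $X$ is the indecomposable which is one-dimensional at $p,p',p'',c$ and zero at $o$. The only non-zero extension groups between these three modules are $\Ext^1(L_o,X)=\bbc$ and $\Ext^1(X,L_c)=\bbc^3/\bbc(1,1,1)$. They are represented by the entries of $E$ and of $(A,B)$, respectively. So $S$ is a slice.

The cone $Z_e$ is given by
$$AE=BE=0,\qquad\rk E\le y_1,\qquad\rk\tbinom AB\le x_1,\qquad\rk(A\ B)\le y_2.$$
Let $W,W',W''\subset V_1\oplus V_2$ be the images of the three arrows ending at $c$. Then
$$\dim(W\cap W'\cap W'')=d_1-\rk\tbinom AB,\qquad\dim(W+W'+W'')=d_1+\rk(A\ B).$$
Moreover, $AE=BE=0$ if and only if the image of $V_0$ at $c$ lies in $W\cap W'$. Thus $Z_e$ is saturated.

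\emph{Case A.} Let $Q$ be $0\to1\to\cdots\to5$, and let $M_\alpha$ be
$$V_0\xrightarrow{E}V_1\xrightarrow{\binom10}V_1\oplus V_3
\xrightarrow{\left(\begin{smallmatrix}A&0\\C&1\end{smallmatrix}\right)}V_2\oplus V_3
\xrightarrow{\left(\begin{smallmatrix}0&1\\B&0\end{smallmatrix}\right)}V_3\oplus V_4
\xrightarrow{(D\ 1)}V_4.$$
Then $M_0$ is the sum of the interval modules $[0,0]$, $[1,2]$, $[3,3]$, $[2,4]$, $[4,5]$ with multiplicity spaces $V_0,\dots,V_4$. The group $\Ext^1([i,j],[k,l])$ vanishes unless $i<k\le j+1\le l$. In that case it is one-dimensional and is represented by a matrix entry on the arrow $j\to j+1$. This happens for exactly five pairs of our intervals, and the entries are those of $E,A,C,B,D$. So $S$ is a slice.

Let $r_{ij}$ be the rank of the composite map of $M_\alpha$ from vertex $i$ to vertex $j$. We have
\begin{gather*}
r_{01}=\rk E,\quad r_{03}=\rk\tbinom{AE}{CE},\quad r_{13}=\rk\tbinom AC,\quad r_{35}=\rk(B\ D),\\
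r_{23}=d_3+\rk A,\quad r_{34}=d_3+\rk B,\quad r_{24}=d_3+\rk BA.
\end{gather*}
If $BA=0$, then also $r_{14}=\rk C$, $r_{25}=\rk D$ and $r_{15}=\rk DC$. The cone $Z_e$ is given by the vanishing of $AE$, $CE$, $BA$, $DC$ and by upper bounds for the ranks of $E,A,B,C,D,\binom AC$ and $(B\ D)$. Thus $Z_e$ is saturated.
\end{proof}

\section{The defect function}

For an admissible $f\le e$, the \emph{defect} of $\pi_e$ along $S_f$ is
$$\delta(f)=2\dim F_{e,f}-s(e)+s(f).$$
Clearly $\delta(e)=0$. By \eqref{dim} and \eqref{fib}, we have $\delta(f)=\delta(0)-\Phi(f)$, where
\begin{equation}\label{Phi}
\begin{aligned}
\Phi(f)={}&\sum_u\bigl((d_u-2x_u)\xi_u+(d_u-2y_u)\eta_u+\xi_u^2+\eta_u^2-\xi_u\eta_u\bigr)\\
&-\sum_{u\to w}\xi_u\eta_w-d_0\eta_1.
\end{aligned}
\end{equation}
In particular $\delta(0)=\Phi(e)$. In case A, every admissible type satisfies
\begin{equation}\label{adm}
\eta_2,\eta_3\le\xi_1\le\eta_2+\eta_3,\qquad\xi_2,\xi_3\le\eta_4\le\xi_2+\xi_3,
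\end{equation}
as one sees by comparing the rank of a block matrix with the ranks of its blocks.

We now fix dimensions $d^\circ$ and a type $e^\circ=(x^\circ,y^\circ)$ as follows.
$$
\begin{array}{c|ccc}
\text{D}&0&1&2\\ \hline
d^\circ&1143&1581&1577\\
x^\circ&&789&0\\
y^\circ&&13&787
\end{array}
\qquad
\begin{array}{c|ccccc}
\text{A}&0&1&2&3&4\\ \hline
d^\circ&1149&1587&1572&1572&1567\\
x^\circ&&789&784&784&0\\
y^\circ&&13&788&788&785
\end{array}
$$
Let $\Phi^\circ$ be the polynomial \eqref{Phi} for these data.

\begin{lem}\label{quad}
We have $\Phi^\circ(e^\circ)=0$. Let $f$ be a real vector with $0\le f\le e^\circ$, which in case A satisfies \eqref{adm}. Then
$$\Phi^\circ(f)\ge|f|/6\qquad\text{or}\qquad\Phi^\circ(f)\ge|e^\circ-f|.$$
\end{lem}

\begin{proof}
Write $\zeta=\eta_1$. In both cases
\begin{equation}\label{at0}
\Phi^\circ(f)=\Lambda(f)+\Theta(f)+\zeta(412+\zeta-\xi_1).
\end{equation}
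Here, in case D,
$$\Lambda=3\xi_1+3\eta_2,\qquad\Theta=(\xi_1-\eta_2)^2,$$
and in case A,
\begin{gather*}
\Lambda=9\xi_1-4\eta_2-4\eta_3+4\xi_2+4\xi_3-3\eta_4,\\
\Theta=\tfrac12\sum_{u=2,3}\bigl((\xi_1-\eta_u)^2+(\eta_u-\xi_u)^2+(\xi_u-\eta_4)^2\bigr).
\end{gather*}
At $f=e^\circ$ the three terms of \eqref{at0} are $4728,\,4,\,-4732$ in case D, and $4714,\,18,\,-4732$ in case A. So $\Phi^\circ(e^\circ)=0$.

Put $\bar f=e^\circ-f$, with coordinates $\bar\xi_u,\bar\eta_u$ and $\bar\zeta=\bar\eta_1$. Expanding at $e^\circ$ gives
\begin{equation}\label{ate}
\Phi^\circ(f)=\Lambda'(\bar f)+\Theta(\bar f)+\bar\zeta(351+\bar\zeta-\bar\xi_1),
\end{equation}
where $\Lambda'=6\bar\xi_1+\bar\eta_2$ in case D, and $\Lambda'=2\bar\xi_1+\bar\eta_2+\bar\eta_3+\bar\xi_2+\bar\xi_3+\bar\eta_4$ in case A. If $\xi_1\ge439$, then $\bar\xi_1\le350$, and \eqref{ate} gives $\Phi^\circ(f)\ge|\bar f|$.

Now let $\xi_1\le439$. Using \eqref{adm} in case A, we have in both cases
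$$\Lambda(f)\ge\xi_1+\eta_\omega,\qquad|f|\le3(\xi_1+\eta_\omega+\zeta).$$
If $\xi_1\le411$, the last term of \eqref{at0} is at least $\zeta$. If $411\le\xi_1\le439$, then, as $0\le\zeta\le13$, it is at least
$$\zeta(\zeta-27)\ge-182\ge(\zeta-\xi_1)/2.$$
In either case $\Phi^\circ(f)\ge(\xi_1+\eta_\omega+\zeta)/2\ge|f|/6$.
\end{proof}

Let $t>k\ge1$ be odd integers. From now on we take
\begin{equation}\label{data}
e=te^\circ,\qquad d_u=td_u^\circ\quad(u\ge1),\qquad d_0=td_0^\circ-k.
\end{equation}
This type $e$ is admissible. Indeed, over a fixed point of $F_e$, general maps $V_0\to I_1$ and $V_u/K_u\to I_w$ have the required ranks. This is because $y_1\le d_0$, and because $y_2\le x_1\le2y_2$ in case D, while $e$ satisfies \eqref{adm} in case A.

\begin{cor}\label{defect}
For the data \eqref{data} we have $\delta(0)=13tk$. If $f\le e$ is admissible and $f\ne e$, then
$$\delta(f)\le\delta(0)-t|f|/6\qquad\text{or}\qquad\delta(f)<0.$$
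\end{cor}

\begin{proof}
We have $\Phi(f)=t^2\Phi^\circ(f/t)+k\eta_1$. Hence $\delta(0)=\Phi(e)=13tk$, and
$$\delta(f)=k(13t-\eta_1)-t^2\Phi^\circ(f/t).$$
Apply Lemma \ref{quad} to $f/t$. Its first alternative gives the first inequality. Its second gives $\delta(f)\le(k-t)|e-f|<0$.
\end{proof}

\section{Partitions and Betti numbers}

Put $r=3$ in case D and $r=5$ in case A. The Poincar\'e polynomial of $F_{e,f}$ is that of a product of $r$ Grassmannians, some of which may be points. Two factors come from the vertex $1$. Every other vertex contributes one, because $x_\omega=0$ and, in case A, $z_2=z_3=0$. For $F_{e,0}=F_e$, each factor is a Grassmannian of subspaces whose dimension and codimension are both at least $t$. Write $h_i=\dim H^{2i}(F_e)$.

\begin{lem}\label{part}
Let $j\ge1$, let $q$ be as in \eqref{saddle}, and put $\Omega=\Omega_r(j)$.

{\rm(1)} $\dim H^n(F_{e,f})\le q^{\,j-n/2}\,\Omega$ for all $n$ and all admissible $f\le e$.

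{\rm(2)} There is an absolute constant $c_0>0$ such that
$$h_j-h_{j-1}\ge\Bigl(c_0j^{-6}-\frac{10\,q^t}{1-q}\Bigr)\Omega.$$
\end{lem}

\begin{proof}
The odd cohomology of $F_{e,f}$ vanishes, and $\dim H^{2i}(F_{e,f})$ counts the $r$-tuples of partitions of total size $i$ which fit into $r$ given rectangles. So it is at most $p_r(i)\le q^{-i}P_r(q)$, and (1) follows from \eqref{saddle}.

A tuple which does not fit into the rectangles of $F_e$ contains a partition with a row or a column of length greater than $t$. Deleting that row or column shows that
$$\sum_i(p_r(i)-h_i)q^i\le2r\sum_{n>t}q^n\,P_r(q).$$
All terms on the left are non-negative, so $p_r(j)-h_j\le10\,q^t\Omega/(1-q)$. We also have $h_{j-1}\le p_r(j-1)$.

It remains to bound $p_r(j)-p_r(j-1)$. Since $r\ge2$, the series $(1-q)^2P_r(q)$ has non-negative coefficients. Thus the differences $p_r(i)-p_r(i-1)$ are non-decreasing in $i$, and
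$$p_r(j)-p_r(j-1)\ge\frac{p_r(j)}{j+1}\ge\frac{p_1(\lfloor j/r\rfloor)^r}{j+1}\ge c_0j^{-r-1}\Omega.$$
The last step uses the formula $p_1(n)\sim(4\sqrt3\,n)^{-1}\exp(\pi\sqrt{2n/3})$ of Hardy and Ramanujan \cite{HR}.
\end{proof}

\section{Leading coefficients}

We keep the data \eqref{data}. Since $\delta(0)=13tk$ is odd, we may write $\delta(0)=2j-1$. Let $q$ and $\Omega$ be attached to this $j$ as in Lemma \ref{part}. Put
$$\ck=R\pi_{e*}\bbq[s(e)],\qquad\mu_e=\dim\cH^{-1}(\IC(Z_e))_0.$$
Proper base change and Poincar\'e duality on $F_{e,f}$ give
\begin{equation}\label{stalk}
\dim\cH^{n-s(f)}(\ck)_\alpha=\dim H^{\delta(f)-n}(F_{e,f})\qquad(\alpha\in S_f,\ n\in\bbz).
\end{equation}

\begin{lem}\label{dec}
There is a decomposition
$$\ck\cong\bigoplus_{f}\bigoplus_{n\in\bbz}\IC(Z_f)[-n]^{\oplus m(f,n)},$$
where $f$ runs over the admissible types $f\le e$, and
$$m(f,n)=m(f,-n),\qquad m(f,n)\le\dim H^{\delta(f)-n}(F_{e,f}).$$
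Moreover $m(e,0)=1$, and $m(e,n)=0$ for $n\ne0$.
\end{lem}

\begin{proof}
By the decomposition theorem \cite{BBD}, $\ck$ is a sum of shifted simple perverse sheaves. Over each $S_f$ the map $\pi_e$ is a fibre product of flag bundles, so the cohomology sheaves of $\ck$ are constant on $S_f$. The same is then true of every direct summand. Hence the support of a simple summand is some $Z_f$, and its local system is trivial. The symmetry holds because $\ck$ is self-dual. The inequality follows from \eqref{stalk}, and the last assertion holds because $\pi_e$ is an isomorphism over $S_e$.
\end{proof}

\begin{prop}\label{key}
Put $\theta=1587\,t\,q^{t/12}$, and assume that $\theta<1$. Then
$$\mu_e\ge h_j-h_{j-1}-\bigl((1-\theta)^{-7}-1\bigr)\Omega.$$
\end{prop}

\begin{proof}
By \eqref{stalk} with $f=0$, the stalk $\ck_0$ has dimension $h_j$ in degree $-1$. We bound the contribution to this space of each summand in Lemma \ref{dec}.

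The summand with $f=e$ contributes $\mu_e$. The summands with $f=0$ are supported at the origin, and contribute
$$m(0,-1)=m(0,1)\le\dim H^{2j-2}(F_e)=h_{j-1}.$$

Now let $f\ne0,e$. Since $\dim Z_f>0$, the stalk $\IC(Z_f)_0$ lies in negative degrees. So only the summands $\IC(Z_f)[-n]$ with $n\ge0$ can contribute. If $\delta(f)<0$, there are no such summands. Otherwise Corollary \ref{defect} gives $\delta(f)\le2j-t|f|/6$. Then, by Lemmas \ref{dec} and \ref{part}(1),
$$m(f,n)\le q^{\,j-\delta(f)/2}\,\Omega\le q^{t|f|/12}\,\Omega\qquad(n\ge0).$$
Further, $\IC(Z_f)$ is a summand of $R\pi_{f*}\bbq[s(f)]$, and $d_u\le1587t$ for all $u$. Hence
$$\dim\cH^*(\IC(Z_f))_0\le\dim H^*(F_f)=\prod_u\frac{d_u!}{\xi_u!\,\eta_u!\,(d_u-\xi_u-\eta_u)!}\le(1587t)^{|f|}.$$
The total contribution of $f$ is therefore
$$\sum_{n\ge0}m(f,n)\dim\cH^{-1-n}(\IC(Z_f))_0\le\theta^{|f|}\,\Omega.$$
Apart from $\xi_\omega=0$, a type has at most seven coordinates. So $\sum_{f\ne0}\theta^{|f|}\le(1-\theta)^{-7}-1$, and the result follows.
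\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
If $\bd$ has height at most $h$, then $\dim R(\bd)\le h^2$. So (1) follows from Proposition \ref{upper} and \eqref{saddle}.

Every Dynkin graph allowed in (2) has a full subgraph of type $D_5$ or $A_6$. By \eqref{mu}, it suffices to treat these two types. Let $t$ be a large odd integer, and let $k$ be the largest odd integer with $k\le10^{-5}t/(\log t)^2$. For large $t$,
$$6\cdot10^{-5}\frac{t^2}{(\log t)^2}\le j=\frac{13tk+1}2\le7\cdot10^{-5}\frac{t^2}{(\log t)^2}.$$
As $r\ge3$, it follows that $-t\log q=\pi t\sqrt{r/6j}\ge240\log t$. Consequently
$$q^{t/12}\le t^{-20},\qquad(1-q)^{-1}=O(t),\qquad\theta=O(t^{-19}).$$
Since $j\le t^2$, Lemma \ref{part}(2) and Proposition \ref{key} give
$$\mu_e\ge\bigl(c_0t^{-12}-O(t^{-19})\bigr)\exp\bigl(\pi\sqrt{2rj/3}\,\bigr)\ge\exp(c_1t/\log t)$$
for some $c_1>0$ and all large odd $t$. By Proposition \ref{embed}, we have $\mu_e=\mu(b,b')$ for two elements of height at most $30000\,t$. Given a large $h$, take for $t$ the largest odd integer with $30000\,t\le h$. This proves (2). \qed

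\begin{rem}
The wildness of the two types enters through Lemma \ref{quad}. The forms $\Theta$ are the Tits forms of the affine graphs $\widetilde A_1$ and $\widetilde A_5$. They already occur in types $D_4$ and $A_5$, where the map $E$ is absent. The variable $\zeta$ attaches one more vertex and makes the quadratic part of $\Phi^\circ$ indefinite. Without it $\Phi^\circ$ would be convex, and could not be positive between its two zeros $0$ and $e^\circ$.
\end{rem}

\section{Applications: quiver Hecke algebras and the type $A$ case}

Let $\mathsf R(\bd)$ be the quiver Hecke (Khovanov--Lauda--Rouquier) algebra of $Q$ and $\bd$ over $\bbc$. Its simple graded modules $L(b)$ are indexed, up to shift, by the elements $b\in\bB$ of weight $\bd$. Below, $\Ext^1$ is summed over all degree shifts.

\begin{cor}
Fix a Dynkin quiver $Q$ which is not of type $A_1,\dots,A_5$ or $D_4$. For all large $h$ there are a dimension vector $\bd$ of height at most $h$ and simple graded $\mathsf R(\bd)$-modules $L,L'$ with
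$$\dim\Ext^1_{\mathsf R(\bd)}(L,L')\ge\exp(ch/\log h).$$
\end{cor}

\begin{proof}
By \cite{KhL} and \cite{VV}, the self-dual indecomposable projective modules $P(b)$ correspond to the canonical basis. The graded dimension of $\Hom(P(b),P(b'))$ is $(b,b')$, with $v^{-1}$ marking degree one. So the basic algebra $\mathsf A$ of $\mathsf R(\bd)$ is non-negatively graded, $\mathsf A_0$ is semisimple, and the $(b,b')$-component of $\mathsf A_1$ has dimension $\mu(b,b')$. Since $\mathsf A_1$ embeds in $\mathsf A_{>0}/\mathsf A_{>0}^2$, we get $\dim\Ext^1(L(b),L(b'))\ge\mu(b,b')$. Now apply Theorem \ref{main}.
\end{proof}

In type $A$ our examples live on the linearly oriented quiver. They therefore give large Kazhdan--Lusztig coefficients for permutations with boundedly many ascents on \emph{both} sides.

\begin{cor}
There is $c>0$ with the following property. For infinitely many $N$ there are $x<w$ in $S_N$ such that each of $x,x^{-1},w,w^{-1}$ has at most five ascents and
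$$\mu(x,w)\ge\exp(cN/\log N).$$
\end{cor}

\begin{proof}
Let $\bd$ be a dimension vector of height $N$ for the linearly oriented quiver of type $A_6$. Zelevinsky \cite{Z} attaches to each orbit $\co_\lz$ a permutation $w_\lz\in S_N$, which is the longest element of a double coset of two Young subgroups with at most six blocks each. He shows that codimensions of orbits are differences of lengths, and that the local intersection cohomology of $\overline{\co_\nu}$ along $\co_\lz$ is given by the Kazhdan--Lusztig polynomial $P_{w_\lz,w_\nu}$. By \eqref{mu}, $\mu(w_\lz,w_\nu)=\mu(b_\lz,b_\nu)$. It remains to take the pairs constructed in \S6 in case A.
\end{proof}

\end{document}
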